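\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SBr}{\mathrm{SBr}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\kend}{\mathcal{E}nd}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Locally trivial torsors on polarised K3 surfaces]{Locally trivial torsors and the Tate--\v{S}afarevi\v{c} group of a polarised K3 surface}
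\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts and Mattei showed that the Tate--\v{S}afarevi\v{c} group of a primitively polarised K3 surface $(S,h)$ classifies those torsors for the Jacobian of the generic curve in $|h|$ that have a good hyperk\"ahler model. We give a short proof which needs neither N\'eron models nor the Hodge structure of moduli spaces. Injectivity and surjectivity both follow from one exact sequence of \'etale sheaves on $|h|$, and good models are obtained by choosing transcendental representatives.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a complex K3 surface with an ample and primitive class $h$ of degree $h^2=2g-2$. Consider the universal curve $p\colon\kc\to B:=|h|\simeq\PP^g$, its generic fibre $\kc_\eta$ over $K:=k(\eta)$, and the Jacobian $J:=\Pic^0(\kc_\eta)$. In \cite{HM1}, Huybrechts and Mattei defined the Tate--\v{S}afarevi\v{c} group $\Sha(S,h)$ together with a homomorphism
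$$\tau\colon\Sha(S,h)\longrightarrow H^1(K,J),\qquad\alpha\longmapsto\Pic^0_\alpha(\kc_\eta),$$
to the group of isomorphism classes of $J$-torsors, see \S\,\ref{sec:review}.\smallskip

For an elliptic K3 surface with a section the corresponding group is $\Br(S)$. By the theory of Artin--Tate \cite{Tate} and Grothendieck \cite{BrauerIII}, it classifies the torsors that occur as generic fibres of K3 surfaces. The main result of \cite{HM2} extends this to $(S,h)$. It consists of the injectivity and of the equivalence of (a) and (b) in the following theorem, of which this note gives a simpler proof.

\begin{thm}\label{thm:main}
Let $S$ be a complex K3 surface and let $h$ be ample and primitive. Then $\tau$ is injective, and for a $J$-torsor $A$ the following are equivalent:
\begin{enumerate}
\item[(a)] $A\simeq\Pic^0_\alpha(\kc_\eta)$ for some $\alpha\in\Sha(S,h)$.
\item[(b)] $A$ has a good hyperk\"ahler model.
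\item[(c)] $A$ is locally trivial.
\end{enumerate}
\end{thm}

Here, a \emph{good hyperk\"ahler model} of $A$ is a Lagrangian fibration $X\to B$ of a smooth projective hyperk\"ahler variety with $X_\eta\simeq A$ and with a smooth point in each closed fibre. For a closed point $t\in B$, let $R_t$ be the henselisation of $\ko_{B,t}$ and $K_t$ its fraction field. A torsor over $K$ is \emph{locally trivial} if it has a $K_t$-point for every $t$.\smallskip

The proof rests on two observations:
\begin{enumerate}
\item[(i)] As $h$ is primitive, no curve in $|h|$ is multiple and every prime divisor of non-integral curves has a simply connected normalisation. This determines the relative Picard sheaf (\S\,\ref{sec:Pic}) and yields both the injectivity and (c)\,$\Rightarrow$\,(a), without any hyperk\"ahler geometry.
\item[(ii)] Every $\alpha$ has a representative that is trivial on all curves in $S$. For this representative the moduli space of twisted sheaves has local sections (\S\,\ref{sec:good}), which gives (a)\,$\Rightarrow$\,(b).
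\end{enumerate}
The remaining implication (b)\,$\Rightarrow$\,(c) is Hensel's lemma.\smallskip

In \cite{HM2}, injectivity is deduced from the Hodge structures of moduli spaces and from twisted universal families, surjectivity from Kim's N\'eron models \cite{Kim}, and the existence of smooth points from the non-separated space of simple sheaves. We use none of these tools and no result of \cite{HM2}. From hyperk\"ahler geometry we keep only two standard facts: moduli spaces of twisted sheaves are hyperk\"ahler, and fibrations of hyperk\"ahler varieties are Lagrangian and equidimensional.\smallskip

The method in (i) is Grothendieck's \cite[\S\,4]{BrauerIII} and was applied to elliptic fibrations over higher-dimensional bases by Dolgachev and Gross \cite{DG}. The closest recent work is by Fu, Wang and Zheng \cite[Lem.\ 6.8]{FWZ}, who use it for linear systems whose curves are integral over all points of codimension at most two. The point of \S\,\ref{sec:Pic} is that primitivity alone suffices. The computation of $H^1(B,R^1p_\ast\GG_m)$ in \S\,\ref{sec:inj} follows \cite[\S\,5.4]{HM2}, see also \cite{DMS,Mark}. Transcendental representatives already occur in \cite{HM1}, and the untwisted case of the stability check in (ii) is \cite[Rem.\ 4.3]{HM2}.\smallskip

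\noindent
{\bf Conventions.} As in \cite{HM1,HM2}, the curve $\kc_\eta$ is taken to be smooth. Equivalently, $|h|$ is base point free \cite{SD}, so that $q\colon\kc\to S$ is a projective bundle and $\kc$ is smooth. The remaining ample classes are treated in \S\,\ref{sec:unigonal}. Cohomology is \'etale, except for $H^2(S,\ZZ)$ and $H^2(S,\QQ)$.

\section{Review: The Tate--\v{S}afarevi\v{c} group}\label{sec:review}
We recall the definitions from \cite[\S\S\,2--4]{HM1} and then choose convenient representatives.

\subsection{Special Brauer classes}
The special Brauer group $\SBr(S)$ consists of Azumaya algebras modulo $\ka\sim\ka\otimes\kend(F)$, with $F$ locally free of trivial determinant. The boundary maps $\delta\colon H^1(S,\mathrm{PGL}_n)\to H^2(S,\mu_n)$ identify it with $H^2(S,\QQ)/H^2(S,\ZZ)$. It surjects onto $\Br(S)$ with kernel $\NS(S)\otimes\QQ/\ZZ$, where $(1/r)L$ is represented by $\kend(F)$ for any $F$ of rank $r$ and determinant $L$.\smallskip

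Write $(\NS(S).h)=m\ZZ$ and let $\SBr(S,h)\subset\SBr(S)$ be defined by $(\alpha.h)=0$ in $\QQ/\ZZ$. Then
$$\Sha(S,h):=\SBr(S,h)\,/\,\{\,\gamma\in\NS(S)\otimes\QQ/\ZZ\mid(\gamma.h)\in m\ZZ\,\}.$$
This is an extension of $\Br(S)$ by $\ZZ/m\ZZ$, in which $d\in\ZZ/m\ZZ$ is the class of any $\gamma\in\NS(S)\otimes\QQ$ with $(\gamma.h)=d$.

\subsection{Twisted Picard varieties}
Let $\ka$ be an Azumaya algebra of rank $n^2$ representing $\alpha\in\SBr(S,h)$. A \emph{twisted line bundle} on a curve in $S$ is an $\ka$-module $V$ that is locally free of rank $n$ on the curve. Its degree is $\deg(\det V)/n$.\smallskip

Let $P$ be the full Picard scheme of $\kc_\eta$. The twisted line bundles on the geometric generic fibre form a $P$-torsor, which depends only on the Brauer class of $\ka$. The resulting map $\bar\tau\colon\Br(S)\to H^1(K,P)$ is restriction to $\kc_\eta$ followed by the Hochschild--Serre map \cite[\S\,3.1]{HM1}. The part of degree zero is the $J$-torsor $\Pic^0_\alpha(\kc_\eta)$, and tensor product shows that its class is additive in $\alpha$.\smallskip

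If $\gamma$ is the class of $\kend(F)$, the twisted line bundles are the sheaves $F\otimes L$ with $L$ invertible, so $\Pic^0_\gamma(\kc_\eta)\simeq\Pic^{-(\gamma.h)}(\kc_\eta)$. Hence $\tau$ is well defined and fits into a commutative diagram with exact rows
\begin{equation}\label{eqn:diagram}
\vcenter{\xymatrix@C=16pt{
0\ar[r]&\ZZ/m\ZZ\ar[r]\ar[d]^-{-1}&\Sha(S,h)\ar[r]\ar[d]^-{\tau}&\Br(S)\ar[r]\ar[d]^-{\bar\tau}&0\\
0\ar[r]&\ZZ/\deg P(K)\ar[r]&H^1(K,J)\ar[r]&H^1(K,P).&}}
\end{equation}
The second row comes from $0\to J\to P\to\ZZ\to0$, and its first map sends $d$ to $\Pic^d(\kc_\eta)$.

\subsection{Transcendental representatives}
The following choice serves both halves of the proof.

\begin{lem}\label{lem:rep}
Every class in $\Sha(S,h)$ is represented by an Azumaya algebra $\ka$ whose pull-back to $\kc_{R_t}$ is, for each closed point $t\in B$, of the form $\kend(V)$ with $V$ locally free of trivial determinant.
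\end{lem}

\begin{proof}
Lift the class to $b\in H^2(S,\QQ)$, so that $(b.h)\in\ZZ$. As $h$ is primitive in the unimodular lattice $H^2(S,\ZZ)$, we can arrange $(b.h)=0$ by adding an integral class. The orthogonal projection $\gamma$ of $b$ to $\NS(S)\otimes\QQ$ then satisfies $(\gamma.h)=0$, so it is trivial in $\Sha(S,h)$. Replacing $b$ by $b-\gamma$, we may assume that $b$ is orthogonal to $\NS(S)$.\smallskip

Let $\ka$, of rank $n^2$, represent the image of $b$ in $\SBr(S)$, and let $C_i$ be the integral components of $\kc_t$. By proper base change,
$$H^2(\kc_{R_t},\mu_n)\simeq H^2(\kc_t,\mu_n)\simeq\bigoplus\nolimits_i\tfrac1n\ZZ/\ZZ,$$
and the pull-back of $\delta(\ka)$ has coordinates $(b.C_i)=0$. Thus, over $\kc_{R_t}$ the $\mathrm{PGL}_n$-torsor of $\ka$ lifts to an $\mathrm{SL}_n$-torsor, which is the assertion.
\end{proof}

\section{The relative Picard sheaf}\label{sec:Pic}
In this section we compare two sheaves on the small \'etale site of $B$, namely $\kp:=R^1p_\ast\GG_m$ and the direct image $j_\ast P$ under $j\colon\eta\to B$.

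\subsection{Non-integral curves in codimension one}
The non-integral curves may fill out a divisor in $B$. For a double cover of a smooth quadric, the tangent planes provide an example. All such divisors look like this one.

\begin{lem}\label{lem:red}
Only finitely many prime divisors $Z\subset B$ consist of non-integral curves. For each of them there is a decomposition $h=h_1+h_2$ with $h_1\neq h_2$, such that the general members of $|h_1|$ and $|h_2|$ are integral and addition of curves is a finite birational morphism $|h_1|\times|h_2|\to Z$.
\end{lem}

\begin{proof}
Consider the decompositions $h=h_1+\dots+h_r$, $r\geq2$, in which every $|h_i|$ has an integral general member. They are finite in number, as are the effective classes of bounded degree. The addition maps $\prod|h_i|\to B$ are finite, and the union of their images is the locus of non-integral curves, which is not all of $B$. So $Z$ is one of these images. Choose such a presentation of $Z$ with $r$ minimal.\smallskip

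Since $|h|$ defines a finite morphism, the image of any curve in $S$ spans at least a line. Containing a fixed curve is therefore a condition of codimension at least two on $B$. Hence every $|h_i|$ has positive dimension, and so no fixed component.\smallskip

As $h$ is primitive, we may assume $h_1\neq h_2$. Choose general pencils in $|h_1|$ and $|h_2|$. Their members through a general point of $S$ are distinct integral curves, so the induced map $S\dashrightarrow\PP^1\times\PP^1$ is generically finite. Thus $|h_1+h_2|$ has no fixed component and maps $S$ onto a surface. By Bertini's theorem its general member is integral. If $r>2$, merging $h_1$ and $h_2$ gives a shorter decomposition whose image contains $Z$ and so equals $Z$. Hence $r=2$.\smallskip

Finally, a sum of two integral curves of different classes determines its ordered summands. So $|h_1|\times|h_2|\to Z$ is birational.
\end{proof}

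Let $T$ be the disjoint union of the varieties $|h_1|\times|h_2|$, one for each $Z$. The finite morphism $\nu\colon T\to B$ is the normalisation of the union of all $Z$. Note that $T$ may be empty.

\subsection{Restriction to the generic fibre}
The following is the main step of the proof.

\begin{prop}\label{prop:seq}
Restriction to the generic fibre induces an exact sequence
\begin{equation}\label{eqn:seq}
0\longrightarrow\nu_\ast\ZZ\longrightarrow\kp\longrightarrow j_\ast P\longrightarrow0.
\end{equation}
\end{prop}

\begin{proof}
(i) \emph{Surjectivity.} It suffices to consider the stalks at closed points $t\in B$, where the map is the composition
$$\Pic(\kc_{R_t})\longrightarrow\Pic(\kc_{K_t})\longrightarrow P(K_t).$$
The first map is surjective because $\kc_{R_t}$ is regular. By the Hochschild--Serre spectral sequence, the cokernel of the second is the kernel of $\Br(K_t)\to\Br(\kc_{K_t})$. By restriction and corestriction, this kernel is killed by the degree of every divisor on $\kc_{K_t}$.\smallskip

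Write $\kc_t=\sum m_iC_i$ with distinct integral $C_i$, and choose a smooth very ample curve $D\subset S$ meeting $\bigcup C_i$ transversally. Its preimage in $\kc_{R_t}$ is finite and flat over $R_t$. As $R_t$ is henselian, this preimage has one connected component for each point of $D\cap\kc_t$, and a point on $C_i$ gives a component of degree $m_i$. So $\kc_{K_t}$ carries a divisor of degree $m_i$ for every $i$. Since $h$ is primitive, $\gcd(m_i)=1$ and the cokernel vanishes.\smallskip

(ii) \emph{The kernel.} The sheaf $\kp$ is associated with $U\mapsto\Pic(\kc_U)/\Pic(U)$. Let $U$ be a connected variety \'etale over $B$. Then $\kc_U$ is smooth, $\Pic(\kc_{k(U)})$ injects into $P(k(U))$, and the units on $\kc_{k(U)}$ are the elements of $k(U)^\ast$. Hence the kernel of $\Pic(\kc_U)/\Pic(U)\to P(k(U))$ is the group of vertical divisors on $\kc_U$ modulo pull-backs of divisors on $U$. As $p$ is flat, this group is the direct sum, over all prime divisors $Y\subset U$, of the groups
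$$\{\,\text{divisors supported on }p^{-1}(Y)\,\}\,/\,\ZZ\cdot p^\ast Y.$$

If the general curve over $Y$ is integral, then $p^\ast Y$ is prime and the summand is zero. Otherwise $Y$ lies over one of the divisors $Z$. By Lemma \ref{lem:red}, we then have $p^\ast Y=W_1+W_2$, where $W_i$ is the prime divisor swept out by the components of class $h_i$. So the summand is freely generated by $W_1$.\smallskip

The divisors $Y$ of the second kind correspond bijectively to the connected components of $T\times_BU$, for normalisation commutes with \'etale base change. This identifies the kernel with $H^0(T\times_BU,\ZZ)$, compatibly with \'etale pull-back. Now sheafify.
\end{proof}

\section{Injectivity}\label{sec:inj}
Taking cohomology of (\ref{eqn:seq}) describes the two outer vertical maps in (\ref{eqn:diagram}).

\begin{prop}\label{prop:Br}
One has $\deg P(K)=m\ZZ$, and $\bar\tau$ maps $\Br(S)$ isomorphically onto the group of locally trivial classes in $H^1(K,P)$.
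\end{prop}

\begin{proof}
The components of $T$ are smooth and simply connected, so in \'etale cohomology $H^1(T,\ZZ)=0$ and $H^2(T,\ZZ)\simeq H^1(T,\QQ/\ZZ)=0$. As $\nu$ is finite, (\ref{eqn:seq}) gives
\begin{equation}\label{eqn:first}
H^0(B,\kp)\twoheadrightarrow P(K)\quad\text{and}\quad H^1(B,\kp)\simeq H^1(B,j_\ast P).
\end{equation}
The stalk of $R^1j_\ast P$ at $t$ is $H^1(K_t,P)$. So the Leray spectral sequence for $j$ identifies $H^1(B,j_\ast P)$ with the group of locally trivial classes in $H^1(K,P)$.\smallskip

Since $q$ is a projective bundle, $\Pic(\kc)=q^\ast\Pic(S)\oplus\ZZ\,p^\ast\ko(1)$ and $\Br(\kc)\simeq\Br(S)$. By Lemma \ref{lem:rep}, every Brauer class vanishes on all $\kc_{R_t}$, so $\Br(\kc)\to H^0(B,R^2p_\ast\GG_m)$ is zero. Moreover, $p_\ast\GG_m=\GG_m$ and $H^2(B,\GG_m)=0$. Also $H^3(B,\GG_m)=0$, because this group is torsion \cite[Prop.\ 1.4]{BrauerII} and $H^3(B,\mu_n)=0$ for all $n$. The Leray spectral sequence for $p$ thus gives
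\begin{equation}\label{eqn:second}
\Pic(\kc)\twoheadrightarrow H^0(B,\kp)\quad\text{and}\quad\Br(S)\simeq H^1(B,\kp).
\end{equation}

The two surjections in (\ref{eqn:first}) and (\ref{eqn:second}) show that $\Pic(S)\to P(K)$ is onto, which proves the first assertion. The two isomorphisms prove the second. Indeed, their composition is $\bar\tau$, since over $\eta$ the Leray spectral sequence for $p$ is the Hochschild--Serre spectral sequence.
\end{proof}

\begin{cor}\label{cor:inj}
The map $\tau\colon\Sha(S,h)\to H^1(K,J)$ is injective.
\end{cor}

\begin{proof}
Both outer vertical maps in (\ref{eqn:diagram}) are injective.
\end{proof}

\section{The image}
We first construct good models and then show that no further torsors have one.

\subsection{Good hyperk\"ahler models}\label{sec:good}
Let $\ka$ be an Azumaya algebra of rank $n^2$ on $S$ and let $H$ be an ample rational class. The slope of a pure one-dimensional $\ka$-module $E$ is $\mu_H(E):=\chi(E)/(\mathrm{c}_1(E).H)$, computed from the underlying $\ko_S$-module. The module is \emph{stable} if all its proper pure one-dimensional quotient modules have larger slope. We use the following two results.\smallskip

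$\bullet$ \emph{For generic $H$, that is, for $H$ outside a locally finite union of hyperplanes, the moduli space $M$ of stable one-dimensional $\ka$-modules with $\mathrm{c}_1=nh$ and $\chi=n(1-g)$ is a smooth projective hyperk\"ahler variety of dimension $2g$.} This is the standard theorem on moduli of twisted sheaves, for the primitive Mukai vector $(0,h,1-g)$. It is due to Yoshioka \cite[Thm.\ 3.16]{Yosh}; see \cite[\S\S\,6--7]{BM} for a version that includes rank zero. Taking Fitting supports of twisted sheaves defines a morphism $f\colon M\to B$, cf.\ \cite[\S\,3.2]{HM1}.\smallskip

$\bullet$ \emph{A surjective morphism with connected fibres from a projective hyperk\"ahler variety of dimension $2g$ to $\PP^g$ is a Lagrangian fibration, and all its fibres have pure dimension $g$.} In particular, it is flat. This is due to Matsushita \cite{Mat1,Mat2}.

\begin{prop}\label{prop:good}
Represent $\alpha\in\Sha(S,h)$ by $\ka$ as in Lemma \ref{lem:rep}. Then, for generic $H$ close to $h$, the morphism $f\colon M\to B$ is a good hyperk\"ahler model of $\Pic^0_\alpha(\kc_\eta)$.
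\end{prop}

\begin{proof}
Let $V$ be a twisted line bundle on any curve $C\in|h|$, of degree zero on each integral component. We claim that $V$ defines a point of $M$. By Morita equivalence, its pure one-dimensional quotient modules are the restrictions $V|_D$ to the divisors $0<D\leq C$. They satisfy $\mathrm{c}_1(V|_D)=nD$ and $\chi(V|_D)=n\chi(\ko_D)=-nD^2/2$. If $D\neq C$, then $0<(D.h)<h^2$, and the Hodge index theorem gives $D^2\leq(D.h)^2/h^2<(D.h)$. Therefore
$$\mu_h(V|_D)=-\frac{D^2}{2(D.h)}>-\frac12=\mu_h(V).$$
Only finitely many classes $[D]$ occur as $C$ varies. So for $H$ close to $h$ all such $V$ are stable, as claimed.\smallskip

In particular, for every closed point $t\in B$ the bundle $V$ on $\kc_{R_t}$ in Lemma \ref{lem:rep} is a flat family of stable modules. It defines a section $\Spec(R_t)\to M$ of $f$. The differential of $f$ is surjective at the image of the closed point, which is thus a smooth point of the fibre $M_t$.\smallskip

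The claim also provides a morphism $\Pic^0_\alpha(\kc_\eta)\to M_\eta$ that is injective on geometric points. Both sides are irreducible, smooth and projective of dimension $g$ over a field of characteristic zero, so it is an isomorphism. Hence $f$ has connected fibres and is a Lagrangian fibration.
\end{proof}

\begin{remark}
The proof of \cite[Lem.\ 5.3]{HM2} leaves open whether every $C\in|h|$ carries a stable twisted line bundle of the required degree. We have just seen that it does for our representative. For an arbitrary one this can fail.

Take a double plane in which a line splits as $C_1+C_2$, with $C_i^2=-2$ and $(C_1.C_2)=3$. The class $h$ of $C=7C_1+5C_2$ is ample, with $(h.C_1)=1$ and $h^2=62$. So $m=1$ and $\Pic^1(\kc_\eta)$ is the trivial torsor. Let $L$ be a line bundle on $C$ of degree $7d_1+5d_2=1$, where $d_i=\deg(L|_{C_i})$. It has $h$-slope $-30/62$, a quotient $L|_{C_1}$ of slope $d_1+1$, and a subsheaf $L(C_1-C)|_{C_1}$ of slope $d_1-2$. Stability for $H$ near $h$ would force $|d_1|\leq1$, whereas $d_1\equiv3\bmod5$.
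\end{remark}

\subsection{Surjectivity}
The converse only uses the local sections of a good model.

\begin{prop}\label{prop:surj}
A $J$-torsor with a good hyperk\"ahler model is locally trivial, and every locally trivial $J$-torsor lies in the image of $\tau$.
\end{prop}

\begin{proof}
A good model $X\to B$ is flat, so it is smooth at some point of each closed fibre $X_t$. By Hensel's lemma this point extends to a section over $R_t$, which gives a $K_t$-point of $X_\eta$.\smallskip

Now let $A$ be locally trivial. Then so is its image in $H^1(K,P)$, which by Proposition \ref{prop:Br} comes from $\Br(S)$. Lift this Brauer class to $\alpha\in\Sha(S,h)$. In (\ref{eqn:diagram}), the class $[A]-\tau(\alpha)$ then lies in the subgroup $\ZZ/\deg P(K)=\tau(\ZZ/m\ZZ)$.
\end{proof}

\section{Conclusion}
We assemble the proof and then comment on the assumptions on $h$.

\subsection{Proof of Theorem \ref{thm:main}}
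The injectivity is Corollary \ref{cor:inj}. Proposition \ref{prop:good} shows (a)\,$\Rightarrow$\,(b), and Proposition \ref{prop:surj} shows (b)\,$\Rightarrow$\,(c)\,$\Rightarrow$\,(a).\qed

\subsection{Polarisations with base points}\label{sec:unigonal}
This case lies outside the setting of \cite{HM1,HM2}, but the theorem and its proof carry over. By \cite{SD}, there is an elliptic fibration $S\to\PP^1$ with fibre $E$ and section $\Gamma$ such that $|h|=\Gamma+|gE|$. So $m=1$ and $\Sha(S,h)=\Br(S)$. Geometrically, $\kc_\eta$ is the curve $\Gamma$ with $g$ elliptic tails. We choose $\ka$ as in Lemma \ref{lem:rep} and let $\Pic^0_\alpha(\kc_\eta)$ parametrise twisted line bundles of degree zero on every component. The proofs of Lemma \ref{lem:rep} and of (a)\,$\Rightarrow$\,(b)\,$\Rightarrow$\,(c) need no change.\smallskip

Let $B'=\PP^1\times\PP^{g-1}\to B=|\ko_{\PP^1}(g)|$ be the universal divisor, with function field $K'$. The tails form the family $p'\colon S\times\PP^{g-1}\to B'$. Denote by $J'\subset P'$ the Jacobian and the Picard scheme of its generic fibre. Proposition \ref{prop:seq} holds for $p'$: in step (i) the section is a divisor of degree one, and in step (ii) one finds that $T$ has one copy of $\PP^{g-1}$ for each fibre component of $S\to\PP^1$ disjoint from $\Gamma$. As $H^2(B',\GG_m)=H^3(B',\GG_m)=0$, the proof of Proposition \ref{prop:Br} identifies $\Br(S)$ with the locally trivial classes in $H^1(K',P')$.\smallskip

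Restriction to the tails identifies $J$ and $\Pic^0_\alpha(\kc_\eta)$ with the Weil restrictions from $K'$ to $K$ of their analogues for $p'$. Shapiro's lemma and the section give $H^1(K,J)\simeq H^1(K',J')\simeq H^1(K',P')$, and $\tau$ becomes the map $\bar\tau$ for $p'$. Local triviality over $B$ and over $B'$ agree, because $K'\otimes_KK_t=\prod_{t'\mapsto t}K'_{t'}$. This proves the injectivity and (c)\,$\Rightarrow$\,(a).

\subsection{Non-primitive polarisations}
It is suggested in \cite[\S\,6.2]{HM2} that $\tau$ should be injective for every ample class. However, primitivity cannot simply be dropped. Let $S\to\PP^2$ be a double plane with $\NS(S)=\ZZ h_0$, $h_0^2=2$, and take $h=2h_0$, so that $m=4$. The generic curve is a double cover of the generic conic, and its familiar hyperelliptic pencil is a $K$-point of $\Pic^2(\kc_\eta)$. The diagram (\ref{eqn:diagram}), which does not use primitivity, shows that $\tau$ kills the non-zero class $2\in\ZZ/4\ZZ\subset\Sha(S,h)$.

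\end{document}
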